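\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\ba}{\backslash}
\newcommand{\e}{\varepsilon}
\newcommand{\oi}{\mathrm i}
\newcommand{\oG}{\overline\Gamma_0}
\newcommand{\E}{\mathbb E_v}
\newcommand{\sN}{\mathsf N}
\newcommand{\sF}{\mathsf F}
\newcommand{\sB}{\mathsf B}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Local mixing on infinite covers]{Local mixing on infinite covers of relatively Anosov homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

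\begin{abstract}
Let $\Ga_0$ be a Zariski dense relatively Anosov subgroup of a semisimple real algebraic group $G$, with respect to a minimal parabolic subgroup. We prove local mixing of the Haar measure on $\Ga\ba G$ for every Zariski dense subgroup $\Ga<\Ga_0$ of divergence type which is confined or has full growth in the given direction. The subgroup need not be normal or finitely generated, and its Bowen--Margulis--Sullivan flow may have infinite measure. An example shows that divergence alone does not suffice. For normal subgroups we settle the question in all directions: local mixing holds exactly when $\Ga_0/\Ga$ is amenable and the direction is interior to the limit cone of $\Ga$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple real algebraic group without compact factors, with Cartan decomposition $G=K(\exp\fa^+)K$ and Cartan projection $\mu$. Put $r=\dim\fa$ and $M=Z_K(\fa)$, and let $2\rho$ be the sum of the positive roots with multiplicity. For a Zariski dense discrete subgroup $\Ga<G$ and $v\in\fa$, write
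$$\langle e^vf_1,f_2\rangle=\int_{\Ga\ba G}f_1(x\exp v)f_2(x)\,dx .$$
We call $\Ga$ \emph{locally mixing} in the direction of a unit vector $u\in\fa^+$ if there are a positive function $\Psi$ and non-zero Radon measures $m_1,m_2$ on $\Ga\ba G$ such that
\begin{equation}\label{lm}
\lim_{t\to\infty}\Psi(t)\langle e^{tu}f_1,f_2\rangle=m_1(f_1)\,m_2(f_2)\quad\text{for all }f_1,f_2\in C_c(\Ga\ba G)^M.
\end{equation}

Edwards, Lee and Oh \cite{ELO} asked when this happens. Their main theorem, which builds on \cite{Th,Sa,CS}, proves \eqref{lm} when $\Ga$ is Anosov with respect to a minimal parabolic subgroup and $u$ is interior to the limit cone $\cL_\Ga$. There $m_1,m_2$ are Burger--Roblin measures and $\Psi(t)=t^{(r-1)/2}e^{t(2\rho-\psi_\Ga)(u)}$, where $\psi_\Ga$ is the growth indicator.

For Anosov groups, Chow--Sarkar \cite{CS} also treat functions which are not $M$-invariant, and Guedes Bonthonneau--Lefeuvre--Weich \cite{GLW} give an asymptotic expansion under a Diophantine condition. Kim--Oh--Pan \cite{KOP} prove local mixing for several classes of relatively Anosov groups. For transverse groups, \cite{ELO2} deduces Haar local mixing from local mixing of the Bowen--Margulis--Sullivan (BMS) measure, and verifies the latter for Anosov groups of every type. In rank one, \eqref{lm} holds when the BMS measure is finite \cite{Ba,Ro1,Wi}, and on abelian covers of convex cocompact manifolds \cite{OP}.

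This paper concerns subgroups of arbitrary index. Throughout, $\Ga_0<G$ is Zariski dense and relatively Anosov with respect to a minimal parabolic subgroup, and $\Ga<\Ga_0$ is a Zariski dense subgroup. Thus $\Ga_0$ may be any of the groups of \cite{ELO}, or any Zariski dense geometrically finite group in rank one.

\medskip\noindent{\bf Local mixing.}
A form $\psi\in\fa^*$ is \emph{tangent} to $\psi_\Ga$ at $u$ if $\psi\ge\psi_\Ga$ and $\psi(u)=\psi_\Ga(u)$. By concavity, every $u\in\inte\cL_\Ga$ has a tangent form. We call $\Ga$ \emph{confined} if some finite set of non-central elements of $\Ga_0$ meets $g^{-1}\Ga g$ for every $g\in\Ga_0$. Every infinite normal subgroup is confined. Set
$$Z(v)=\#\{\ga\in\Ga:\|\mu(\ga)-v\|\le1\},\qquad\kappa_\psi=\Big(\int_{\|s\|\le1}e^{\psi(s)}ds\Big)^{-1}.$$
We write $v\to_u\infty$ if $\|v\|\to\infty$ and $v/\|v\|\to u$. The limit set of $\Ga$ is denoted by $\La_\Ga$.

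\begin{thm}\label{main}
Let $\psi$ be tangent to $\psi_\Ga$ at a unit vector $u$. Suppose that
$$\text{{\rm(a)} $\Ga$ is confined,}\qquad\text{or}\qquad\text{{\rm(b)} $\psi\ge\psi_{\Ga_0}$.}$$
Then $u\in\inte\cL_\Ga$, and the following hold as $v\to_u\infty$, for all $z\in\fa$ and $f_1,f_2\in C_c(\Ga\ba G)^M$.
\begin{enumerate}
\item $Z(v)=e^{\psi(v)+o(\|v\|)}$ and $Z(v+z)/Z(v)\to e^{\psi(z)}$.
\item If $f_1,f_2\ge0$ and neither vanishes identically on $\{[g]:g^\pm\in\La_\Ga\}$, then
$$\langle e^vf_1,f_2\rangle\asymp e^{-2\rho(v)}Z(v)\quad\text{and}\quad\frac{\langle e^{v+z}f_1,f_2\rangle}{\langle e^vf_1,f_2\rangle}\to e^{(\psi-2\rho)(z)}.$$
\item Suppose that $\sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))}=\infty$, or more generally that $\La_\Ga$ carries a unique $(\Ga,\psi)$-conformal probability measure $\nu$ and a unique $(\Ga,\psi\circ\oi)$-conformal probability measure $\bar\nu$. Then
\begin{equation}\label{mix}
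\frac{e^{2\rho(v)}}{Z(v)}\langle e^vf_1,f_2\rangle\longrightarrow\kappa_\psi\,m^{\rm BR}_{\bar\nu}(f_1)\,m^{{\rm BR}_*}_{\nu}(f_2).
\end{equation}
\end{enumerate}
\end{thm}

The Burger--Roblin measures are recalled in \eqref{BR}. Case (b) gives local mixing on every recurrent cover of an Anosov homogeneous space, regular or not.

\begin{cor}\label{rec}
Let $\Ga_0$ be Anosov, and let $\psi$ be tangent to $\psi_{\Ga_0}$ at a unit vector $u\in\inte\cL_{\Ga_0}$. If $\sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))}=\infty$, then \eqref{mix} holds as $v\to_u\infty$, with $\nu,\bar\nu$ the Patterson--Sullivan measures of $\Ga_0$.
\end{cor}

One would like divergence alone to imply local mixing. It does not, so the alternative (a) or (b) cannot be dropped.

\begin{thm}\label{ex}
Some Schottky subgroup of $\operatorname{PSL}_2(\mathbb R)$ contains a Zariski dense subgroup of divergence type which is not locally mixing.
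\end{thm}

\noindent{\bf Normal subgroups.}
For normal subgroups, neither divergence nor uniqueness of conformal measures is needed, and the answer is complete.

\begin{thm}\label{normal}
Let $\Ga$ be normal in $\Ga_0$ and let $u\in\fa^+$ be a unit vector. Then $\Ga$ is locally mixing in the direction $u$ if and only if $u\in\inte\cL_\Ga$ and $\Ga_0/\Ga$ is amenable. In that case \eqref{mix} holds as $v\to_u\infty$, where $\psi$ is tangent to $\psi_\Ga$ at $u$, and $\nu,\bar\nu$ are conformal for $\Ga_0$ up to a character of $\Ga_0/\Ga$, as in \eqref{twist}.
\end{thm}

A character must be allowed, since $\psi_\Ga$ can differ from $\psi_{\Ga_0}$ for amenable quotients \cite{DOT}.

Taking $\Ga=\Ga_0$ gives \eqref{lm} for all the relatively Anosov groups above and all interior directions. If $\Ga$ is Anosov, comparison with \cite{ELO} gives $Z(tu)\sim c\,t^{-(r-1)/2}e^{t\psi_\Ga(u)}$. Our method does not evaluate the subexponential factor in $Z$, which depends on the cover already for abelian covers \cite{OP}, and it gives no error term.

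\medskip\noindent{\bf On the proofs.}
We use no symbolic coding. The main tool is a concentration inequality of Azuma--Hoeffding type (Proposition \ref{conc}). It shows that if a typical $\ga\in\Ga$ with $\mu(\ga)$ near $v$ is cut at a typical place as $\ga=gb$, then the beginning of $b$ given $g$, and the end of $g$ given $b$, are distributed according to conformal measures. Replacing the two halves in turn changes $\mu(\ga)$ by a cross ratio, and cross ratios generate a dense subgroup of $\fa$.

The use of cross ratios goes back to Babillot \cite{Ba}, and Theorem \ref{main} is an analogue of the ratio limit theorem of Kingman--Orey \cite{KO} for Markov chains. Theorem \ref{ex} is modelled on Dyson's example \cite[\S I.10]{Ch}. Ratio limits for amenable groups are due to Avez \cite{Av} and Dougall--Sharp \cite{DS2}; see also \cite{GT}. From \cite{DS1,DS2} we take the twist by a character and the idea of combining large deviations with cyclic permutation. Amenability is deduced from full growth, in other settings and by other methods, in \cite{St,CDST}.

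\medskip\noindent{\bf Organization.}
Sections \ref{s2} and \ref{s3} contain preliminaries. Section \ref{s4} proves the concentration inequality, and Section \ref{s5} applies it to orbit counting. Theorem \ref{main} and Corollary \ref{rec} are proved in Section \ref{s6}, Theorem \ref{normal} in Section \ref{s7}, and Theorem \ref{ex} in Section \ref{s8}.

\section{Relatively Anosov groups}\label{s2}

We follow the notation of \cite{ELO}. The maximal horospherical subgroups $N$ and $N^+$ are contracted by $n\mapsto e^{-v}ne^v$ and $n\mapsto e^vne^{-v}$ respectively, for $v\in\inte\fa^+$. Put $A=\exp\fa$, $P=MAN$, $\F=G/P$, $g^+=gP$ and $g^-=gw_0P$, where $w_0$ is the longest Weyl element. We write $\oi$ for the opposition involution and $\lambda$ for the Jordan projection. The Iwasawa cocycle is defined by $gk\in Ke^{\sigma(g,k^+)}N$ for $k\in K$, and satisfies $\|\sigma(g,\xi)\|\le\|\mu(g)\|$. The letters $c,C$ denote positive constants which may change from line to line.

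We use the following facts about a Zariski dense discrete subgroup $\Delta<G$.
\begin{itemize}
\item (Benoist \cite{Be1,Be2}) The limit set $\La_\Delta$ is Zariski dense and $\Delta$-minimal. The cone $\cL_\Delta$ is convex, and $\mu(\Delta)$ lies in a bounded neighborhood of it. The Jordan projections of the loxodromic elements of $\Delta$ generate a dense subgroup of $\fa$.
\item (Quint \cite{Qu}) The function $\psi_\Delta$ is concave, non-negative on $\cL_\Delta$ and positive on $\inte\cL_\Delta$. The abscissa of convergence of $\sum_{g\in\Delta}e^{-\psi(\mu(g))-t\|\mu(g)\|}$ is $\max_{\|u\|=1}(\psi_\Delta-\psi)(u)$.
\end{itemize}

Let $\La=\La_{\Ga_0}$. That $\Ga_0$ is \emph{relatively Anosov} means the following. It is finitely generated and hyperbolic relative to a finite, possibly empty, family of infinite peripheral subgroups. For each simple root $\alpha$, $\alpha(\mu(g))\to\infty$ as $g\to\infty$ in $\Ga_0$. Distinct points of $\La$ are in general position, and $\La$ is equivariantly homeomorphic to the Bowditch boundary.

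Let $X$ be the Groves--Manning graph \cite{GrM}, obtained from a Cayley graph of $\Ga_0$ by attaching a combinatorial horoball to each peripheral coset. It is locally finite and Gromov hyperbolic, and we identify $\partial X$ with $\La$. Put $|g|=d_X(e,g)$. By \cite[Theorem 1.7 and Section 13]{ZZ},
\begin{equation}\label{qi}
C^{-1}|g|-C\le\|\mu(g)\|\le C|g|+C\qquad(g\in\Ga_0).
\end{equation}

Let $\oG=\Ga_0\cup\La$ be the closure of $\Ga_0$ in $X\cup\partial X$. Suppose that $g=k_1e^{\mu(g)}k_2^{-1}$ with $k_1,k_2\in K$, and that $(g,g^{-1})\to(\xi,\eta)\in\La^2$ in $\oG^2$. Then $(k_1^+,k_2^-)\to(\xi,\eta)$ in $\F^2$, because both limits are the attracting and repelling points of the sequence acting on $\La$.

Let $(y|y')$ be the Gromov product at $e$, extended to $\oG$ by lower limits. Fix a visual metric on $\oG$, so that $d_\infty(y,y')\asymp e^{-\e_0(y|y')}$ for $y\ne y'$. Lipschitz functions refer to this metric. Put
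$$\Omega=\oG^2-\{(\xi,\xi):\xi\in\La\},\qquad\La^{(2)}=\La^2\cap\Omega .$$
A subset of $\Omega$ is relatively compact exactly when the Gromov product is bounded on it.

Define the shadow $O_R(g)=\{y\in\oG:(g^{-1}y|g^{-1})\le R\}$; it contains $g$. If $y\in O_R(g)$, then $g$ is within $R+C$ of a geodesic from $e$ to $y$. Hyperbolicity gives:
\begin{enumerate}
\item[(S1)] For each $k$, a point $y$ lies in at most $C_R$ shadows $O_R(g)$ with $|g|=k$. It lies in none if $y\in\Ga_0$ and $k>|y|+R$.
\item[(S2)] If $y,y'\in O_R(g)$ and $a\in\Ga_0$, then $d_\infty(a^{-1}y,a^{-1}y')\le C_Re^{-\e_0(|g|-|a|)}$.
\item[(S3)] The complement of $g^{-1}O_R(g)$ has diameter at most $Ce^{-\e_0R}$.
\end{enumerate}

\begin{lem}\label{gp}
The function $\cG(b,g^{-1})=\mu(g)+\mu(b)-\mu(gb)$ on $\Ga_0^2$ extends continuously to $\Omega$, and $\sigma(g,y)=\mu(g)-\cG(y,g^{-1})$ for $y\in\La$. If this formula is used to define $\sigma(g,y)$ for all $y\in\oG$, then $\cG(y',y)=\oi\,\cG(y,y')$ and
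\begin{equation}\label{equiv}
\cG(fy,fy')=\cG(y,y')+\sigma(f,y)+\oi\,\sigma(f,y')\qquad(f\in\Ga_0).
\end{equation}
\end{lem}

\begin{proof}
The highest weights $\varpi$ of the proximal irreducible representations of $G$ span $\fa^*$. In such a representation, with a suitable $K$-invariant norm,
$$\varpi(\cG(b,g^{-1}))=-\log\frac{\|gb\|}{\|g\|\,\|b\|}.$$
As $b\to\xi\in\La$, the operators $b/\|b\|$ accumulate only on rank one operators whose image is the line associated with $\xi$. As $g^{-1}\to\eta\in\La$, the operators $g/\|g\|$ accumulate only on rank one operators whose kernel is the hyperplane associated with $\eta$. The line and the hyperplane are transverse if $\xi\ne\eta$. This proves the first two assertions. The identities are immediate on $\Ga_0^2$ and extend by continuity.
\end{proof}

A \emph{cross ratio} is a vector $c_{21}+c_{12}-c_{11}-c_{22}$, where $c_{ij}=\cG(\xi_i,\eta_j)$ and $(\xi_i,\eta_j)\in\La^{(2)}$ for $i,j\in\{1,2\}$. The negative of a cross ratio is a cross ratio.

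\begin{lem}\label{cr}
The cross ratios generate a dense subgroup of $\fa$.
\end{lem}

\begin{proof}
Let $D$ be the closure of this subgroup. Modulo $D$, the difference $\cG(\xi,\eta)-\cG(\xi',\eta)$ is independent of $\eta$, so it equals $\Theta(\xi)-\Theta(\xi')$ for a function $\Theta:\La\to\fa/D$. By \eqref{equiv}, $\sigma(f,\xi)+\Theta(\xi)-\Theta(f\xi)$ is independent of $\xi$. It therefore defines a homomorphism $\Ga_0\to\fa/D$. Evaluating at the attracting fixed point shows that a loxodromic $f$ is sent to $\lambda(f)$. Benoist's density theorem for $[\Ga_0,\Ga_0]$ now gives $D=\fa$.
\end{proof}

A \emph{cut} of $\ga\in\Ga_0$ is a pair $(g,b)\in\Ga_0^2$ with $gb=\ga$. For $\varphi\in C_c(\Omega)$, put
$$\sN_\varphi(\ga)=\sum_{gb=\ga}\varphi(b,g^{-1}).$$
By (S1), this sum has $O(1+|\ga|)$ non-zero terms.

\begin{lem}\label{add}
If $(b|g^{-1})\le R$, then $\sN_\varphi(gb)=\sN_\varphi(g)+\sN_\varphi(b)+o(|gb|)$, uniformly as $|gb|\to\infty$.
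\end{lem}

\begin{proof}
With $\ga=gb$, the difference is
$$\sum_{a\in\Ga_0}\big(\varphi(a^{-1}\ga,a^{-1})-\varphi(a^{-1}g,a^{-1})-\varphi(a^{-1}\ga,a^{-1}g)\big).$$
Only the $O(1+|\ga|)$ elements $a$ within bounded distance of $[e,g]\cup[g,\ga]$ contribute. If $a$ is near $[e,g]$ and far from $g$, then $(a^{-1}\ga|a^{-1}g)$ is large. Hence the third term vanishes, and the first two are close by uniform continuity. The case of $[g,\ga]$ is symmetric.
\end{proof}

\section{$(\Ga,\psi)$-conformal measures}\label{s3}

Fix $\psi\in\fa^*$ and put $W(g)=e^{-\psi(\mu(g))}$. For a finite measure $\nu$ on $\La$, with total mass $|\nu|$, define
$$d\nu^g(\xi)=e^{\psi(\sigma(g,\xi))}\,d\nu(g\xi)\qquad(g\in\Ga_0).$$
Then $(\nu^g)^f=\nu^{gf}$, and $\nu$ is \emph{$(\Ga,\psi)$-conformal} if $\nu^\ga=\nu$ for all $\ga\in\Ga$. For measures denoted by $\bar\nu$, we always use $\psi\circ\oi$ in place of $\psi$. By Lemma \ref{gp},
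\begin{equation}\label{blow}
\int\varphi(g^{-1}\xi)\,d\nu(\xi)=W(g)\int\varphi(\xi)\,e^{\psi(\cG(\xi,g^{-1}))}\,d\nu^g(\xi).
\end{equation}

\begin{lem}\label{pat}
Let $\Delta<\Ga_0$, and let $\chi:\Delta\to\mathbb R$ be a homomorphism such that $\sum_{g\in\Delta}e^{\chi(g)}W(g)e^{-t|g|}$ has abscissa of convergence $0$. Then there are probability measures $\nu,\bar\nu$ on $\La$ with
\begin{equation}\label{twist}
\nu^g=e^{\chi(g)}\nu,\qquad\bar\nu^g=e^{-\chi(g)}\bar\nu\qquad(g\in\Delta).
\end{equation}
\end{lem}

\begin{proof}
This is Patterson's construction \cite{Pa}. Choose a positive non-decreasing function $\ell$ with $\ell(k+1)/\ell(k)\to1$ and $\sum_ge^{\chi(g)}W(g)\ell(|g|)=\infty$. Give $g\in\Delta$ the mass $e^{\chi(g)}W(g)\ell(|g|)e^{-t|g|}$, normalize, and take a weak limit $\nu$ on $\oG$ as $t\downarrow0$. It is carried by $\La$. As $g\to\xi$ and $t\to0$, the ratio of the masses of $fg$ and $g$ tends to $e^{\chi(f)-\psi(\sigma(f,\xi))}$, which gives the first identity. For $\bar\nu$, place the same masses at $g^{-1}$.
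\end{proof}

Let $\nu$ be a $(\Ga,\psi)$-conformal probability measure on $\La$. Its support is not a point, so there are two open sets of positive measure with disjoint closures. By (S3), if $R_0$ is large then every $g^{-1}O_{R_0}(g)$ contains one of them. Hence \eqref{blow} and (S1) give
\begin{equation}\label{shadow}
\nu(O_{R_0}(\ga))\ge cW(\ga)\quad(\ga\in\Ga),\qquad\sum_{\ga\in\Ga,\,|\ga|=k}W(\ga)\le C .
\end{equation}

The probability measure $\nu_x=\nu^g/|\nu^g|$ depends only on $x=\Ga g\in\Ga\ba\Ga_0$. We call $\nu$ \emph{uniform} if $\inf_x\nu_x(V)>0$ for every non-empty open $V\subset\La$. In that case the same argument, applied to $\nu^g$, gives Roblin's shadow principle \cite{Ro2} in the form
\begin{equation}\label{principle}
\sum_{f\in\Ga_0,\,|f|=k}W(f)\,|\nu^{gf}|\le C|\nu^g|\qquad(g\in\Ga_0,\ k\ge0).
\end{equation}
For confined subgroups in the next lemma, compare \cite{CGYZ}.

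\begin{lem}\label{unif}
Let $\psi$ be tangent to $\psi_\Ga$ at a unit vector, and assume {\rm(a)} or {\rm(b)}. Then there are uniform $(\Ga,\psi)$- and $(\Ga,\psi\circ\oi)$-conformal probability measures $\nu$ and $\bar\nu$.
\end{lem}

\begin{proof}
By Quint's formula and \eqref{qi}, Lemma \ref{pat} applies with $\chi=0$ and $\Delta=\Ga$. In case (b) it also applies with $\Delta=\Ga_0$. The resulting measures have full support and satisfy $\nu_x=\nu$ and $\bar\nu_x=\bar\nu$, so they are uniform.

In case (a), we show that every conformal probability measure is uniform. Let $E$ be the finite set in the definition of confinement. Each $f\in E$ fixes a proper subvariety of $\F$, so there is a non-empty open $U\subset\La$ with $fU\cap U=\emptyset$ for all $f\in E$. Given $V$, choose $a\in\Ga_0$ with $a(\La-U)\subset V$. Then $afa^{-1}(\La-V)\subset V$ for every $f\in E$. For any $x=\Ga g$, one of the elements $afa^{-1}$ belongs to $g^{-1}\Ga g$, and $\nu_x$ is conformal for this group. Hence $\nu_x(\La-V)\le C\nu_x(V)$, with $C$ independent of $x$.
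\end{proof}

The following averaging argument is due to Roblin \cite{Ro2}; see \cite{GoM} for a higher rank version.

\begin{lem}\label{mean}
Suppose that the right action of $\Delta<\Ga_0$ on $\Ga\ba\Ga_0$ has an invariant mean. Let $\chi(f)$, for $f\in\Delta$, be the mean of $\Ga g\mapsto\log(|\nu^{gf}|/|\nu^g|)$. Then $\chi$ is a homomorphism and $|\chi(f)|\le\|\psi\|\,\|\mu(f)\|$. If $E\subset\Delta$ satisfies $\sum_{f\in E}W(f)|\nu^{gf}|\le C|\nu^g|$ for all $g$, then $\sum_{f\in E}e^{\chi(f)}W(f)\le C$.
\end{lem}

\begin{proof}
The function being averaged is an additive cocycle bounded by $\|\psi\|\,\|\mu(f)\|$. For the last assertion, apply Jensen's inequality to each term of a finite partial sum.
\end{proof}

\begin{lem}\label{cusp}
Suppose that $\nu$ is uniform. There is $c>0$ such that, for every $k$, the elements $\ga\in\Ga_0$ with $|\ga|=k$ having fewer than $ck$ cuts with $(b|g^{-1})=0$ satisfy $\sum W(\ga)\le Ce^{-ck}$.
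\end{lem}

\begin{proof}
We first show that for each peripheral subgroup $\Pi$ there is $\e>0$ with
\begin{equation}\label{gap}
\sum_{p\in\Pi}W(p)e^{\e|p|}<\infty .
\end{equation}
By \cite[Section 4]{CZZ2}, modulo the center, $\Pi$ is a cocompact lattice in a closed subgroup $L\ltimes U$, with $L$ compact and $U$ connected and unipotent. In particular $\Pi$ is amenable, and $\|\mu(p^j)\|=O(\log j)$ for each $p\in\Pi$.

Choose a non-empty open $V\subset\La$ whose closure avoids the fixed point of $\Pi$. The sets $pV$ have bounded overlap, and $\cG$ is bounded on $V\times\Pi$. By \eqref{blow} and uniformity, $\nu^g(pV)\ge cW(p)|\nu^{gp}|$. Thus Lemma \ref{mean} applies with $E=\Delta=\Pi$. The logarithmic bound forces $\chi=0$, so $\sum_{p\in\Pi}W(p)<\infty$.

We now use resolution of singularities, as in \cite{CZZ2}. Let $\varpi_1,\dots,\varpi_r$ be a basis of $\fa^*$ consisting of highest weights. There are positive polynomials $Q_i$ on $\mathfrak u=\operatorname{Lie}U$ with $e^{2\varpi_i(\mu(\exp Y))}\asymp Q_i(Y)$, namely squared Hilbert--Schmidt norms. For $\psi'=2\sum t_i\varpi_i$, the series $\sum_{p\in\Pi}e^{-\psi'(\mu(p))}$ converges exactly when $\int_{\mathfrak u}\prod Q_i^{-t_i}dY$ does. Compactify $\mathfrak u$ to a projective space and apply Hironaka's theorem. In each of finitely many charts, the $Q_i$ and $dY$ become units times Laurent monomials. Convergence is then equivalent to finitely many strict affine inequalities in $(t_i)$, so it is an open condition on $\psi'$. Taking $\psi'=\psi-\e'\sum\varpi_i$ with $\e'>0$ small, and using \eqref{qi}, we get \eqref{gap}.

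Let $\mathcal S$ be the union of the symmetric generating set and the peripheral subgroups. Each visit to $\Ga_0$ of a geodesic from $e$ to $\ga$ gives a cut with $(b|g^{-1})=0$. Cutting at all visits gives $\ga=p_1\cdots p_j$ with $p_i\in\mathcal S$, $\sum|p_i|=|\ga|$ and $W(\ga)\le C^j\prod W(p_i)$. The sum in the lemma is therefore at most
$$e^{-\e k}\sum_{j\le ck}\Big(C\sum_{p\in\mathcal S}W(p)e^{\e|p|}\Big)^j,$$
which gives the claim for small $c$.
\end{proof}

\section{A concentration inequality}\label{s4}

In this section and the next, we fix
\begin{enumerate}
\item a form $\psi$ tangent to $\psi_\Ga$ at a unit vector $u$;
\item uniform $(\Ga,\psi)$- and $(\Ga,\psi\circ\oi)$-conformal probability measures $\nu$ and $\bar\nu$.
\end{enumerate}
We write $T=\|v\|$, and limits are taken as $v\to_u\infty$.

Consider families of functions on $\oG$, indexed by $\Ga_0$, whose supremum norms and Lipschitz constants are at most $R$. Such a family $(\varphi_g)$ is \emph{forward $R$-admissible} if $\varphi_g(y)=0$ for $(y|g^{-1})>R$ and
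$$\int\varphi_g(\xi)\,e^{\psi(\cG(\xi,g^{-1}))}\,d\nu_{\Ga g}(\xi)\le0 .$$
Its \emph{sum} is $S(\ga)=\sum_{gb=\ga}\varphi_g(b)$. Such a family $(\varphi_b)$ is \emph{backward $R$-admissible} if $\varphi_b(y)=0$ for $(b|y)>R$ and
$$\int\varphi_b(\eta)\,e^{\psi(\cG(b,\eta))}\,d\bar\nu_{\Ga b^{-1}}(\eta)\le0 .$$
Its sum is $S(\ga)=\sum_{gb=\ga}\varphi_b(g^{-1})$. Note that $\Ga g=\Ga b^{-1}$ exactly when $gb\in\Ga$.

\begin{prop}\label{conc}
For each $R$ there is $C$ such that the sum of any forward or backward $R$-admissible family satisfies
$$\sum_{\ga\in\Ga,\,|\ga|=k}W(\ga)\,e^{\theta S(\ga)}\le Ce^{C\theta^2k}\qquad(k\ge0,\ 0\le\theta\le1).$$
\end{prop}

\begin{proof}
The backward case is the forward case for $\psi\circ\oi$, $\bar\nu$ and $\ga^{-1}$. In the forward case we may assume $R\ge R_0$. Put
$$D_k(y)=\sum_{|g|=k}\varphi_g(g^{-1}y),\qquad S_k=D_0+\dots+D_k,\qquad S_{-1}=0 .$$
By (S1), $|D_k|\le C$. By (S1) and (S2), if $j\le k=|g|$, then $D_j$ oscillates by at most $Ce^{-\e_0(k-j)}$ on $O_R(g)$. Hence $S_{k-1}$ and $S_k$ oscillate by at most $C$ there.

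The function $\varphi_g(g^{-1}\,\cdot\,)$ vanishes outside $O_R(g)$, and its $\nu$-integral is non-positive by \eqref{blow}. Comparing $e^{\theta S_{k-1}}$ with its value at $g$, we get
$$\int e^{\theta S_{k-1}(\xi)}\varphi_g(g^{-1}\xi)\,d\nu(\xi)\le C\theta\int_{O_R(g)}e^{\theta S_{k-1}}d\nu .$$
Sum over $|g|=k$, and use (S1) and $e^{\theta D_k}\le1+\theta D_k+C\theta^2$. This gives
$$\int e^{\theta S_k}d\nu\le(1+C\theta^2)\int e^{\theta S_{k-1}}d\nu,$$
so $\int e^{\theta S_k}d\nu\le e^{C\theta^2(k+1)}$. If $|\ga|=k$, then $S(\ga)=S_k(\ga)+O(1)=S_k(\xi)+O(1)$ for all $\xi\in O_R(\ga)$. The proposition follows from \eqref{shadow} and (S1).
\end{proof}

In orthonormal coordinates on $\fa$, let
$$h_0(s)=\prod_ie^{-|s_i|},\qquad h(s)=(h_0*h_0)(s)=\prod_i(1+|s_i|)e^{-|s_i|}.$$
Both $\log h_0$ and $\log h$ are Lipschitz. Put
$$H(v)=\sum_{\ga\in\Ga}W(\ga)\,h(\mu(\ga)-v).$$

\begin{lem}\label{lower}
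We have $\log H(v)=o(T)$.
\end{lem}

\begin{proof}
By \eqref{qi} and \eqref{shadow}, $H(v)=O(T)$. For the lower bound we multiply elements, as in \cite{Qu}. Since $\Ga$ fixes no point of $\La$, compactness gives a finite set $E_0\subset\Ga$ and $R>0$ such that for all $y,y'\in\oG$, some $f\in E_0$ has $(fy|y')\le R$.

Let $\e>0$. By the definition of $\psi_\Ga(u)$ and the pigeonhole principle, there are $z\in\fa$ and $E\subset\Ga$ such that
$$\|z\|\ge1/\e,\qquad\big\|z/\|z\|-u\big\|\le\e,\qquad\#E\ge e^{(\psi(u)-\e)\|z\|},$$
and such that all $g\in E$ have the same length $|g|$ and satisfy $\|\mu(g)-z\|\le1$.

For $\ga\in\Ga$ and $g\in E$, choose $f\in E_0$ with $(fg|\ga^{-1})\le R$. Then $\mu(\ga fg)=\mu(\ga)+z+O(1)$ and $|\ga fg|=|\ga|+|g|+O(1)$. By (S1), the map $(\ga,g)\mapsto\ga fg$ is at most $C$-to-one, with $C$ independent of $\e$. Iterating $j=\lfloor T/\|z\|\rfloor$ times produces at least $(\#E/C)^j$ elements of $\Ga$. For large $v$ they satisfy $\|\mu(\ga)-v\|\le C\e T$. Hence $\log H(v)\ge-C\e T$.
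\end{proof}

Let $\mathbb P_v$ be the probability measure on $\Ga\times\fa$ with density
$$H(v)^{-1}\,W(\ga)\,h_0(s')\,h_0(\mu(\ga)-v-s')$$
at $(\ga,s')$, and let $\E$ be its expectation. Suppose that $C_1$ is large and $|\ga|\notin[T/C_1,C_1T]$. Then $\|\mu(\ga)-v\|\ge c(T+|\ga|)$ by \eqref{qi}. So \eqref{shadow} and Lemma \ref{lower} give
\begin{equation}\label{range}
\E\big[(1+|\ga|)\,\mathbf 1_{|\ga|\notin[T/C_1,\,C_1T]}\big]\to0 .
\end{equation}

\begin{cor}\label{lln}
Let $S_{s'}$ be the sums of $R$-admissible families which depend on $v$, and measurably on $s'$. Then $\E[S_{s'}(\ga)^+]=o(T)$, uniformly in the families.
\end{cor}

\begin{proof}
Let $\e>0$. By Proposition \ref{conc} with small $\theta$, the elements $\ga\in\Ga$ with $|\ga|=k$ and $S_{s'}(\ga)\ge\e k$ satisfy $\sum W(\ga)\le Ce^{-ck}$. Here $c,C$ depend only on $R$ and $\e$. The density of $\mathbb P_v$ is at most $e^{o(T)}W(\ga)h_0(s')$, and $S_{s'}(\ga)=O(1+|\ga|)$. By \eqref{range}, the expectation is at most $C_1\e T+o(1)$.
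\end{proof}

\begin{lem}\label{pattern}
Let $\varphi\in C_c(\Omega)$ be non-negative and not identically zero on $\La^{(2)}$. Then $\mathbb P_v(\sN_\varphi(\ga)\ge cT)\to1$ for some $c>0$.
\end{lem}

\begin{proof}
Choose a non-negative Lipschitz $\varphi_*\in C_c(\Omega)$ which equals $1$ wherever the Gromov product is $0$. The assertion holds for $\varphi_*$ by Lemmas \ref{cusp} and \ref{lower} and \eqref{range}.

Choose a Lipschitz function $p\ge0$ on $\oG$, non-zero on $\La$, and an open set $V\subset\oG$ meeting $\La$, such that $\varphi\ge p\otimes\mathbf 1_V$. Finitely many translates of $V$ cover $\oG$. So for each $g$ we can choose $f_g$ in a fixed finite subset of $\Ga_0$ with $f_gg^{-1}\in V$. By uniformity of $\nu$, the family
$$\varphi_g(y)=\varphi_*(y,g^{-1})-C_2\,p(f_gy)$$
is forward admissible if $C_2$ is large. The map $(g,b)\mapsto(gf_g^{-1},f_gb)$ on cuts is boundedly many to one, so $\sum_{gb=\ga}p(f_gb)\le C\sN_\varphi(\ga)$. Therefore $\sN_{\varphi_*}\le CC_2\sN_\varphi+S^+$, and Corollary \ref{lln} finishes the proof.
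\end{proof}

\section{Translates of orbit measures}\label{s5}

\begin{prop}\label{swap}
Let $\phi_1,\phi_2$ be positive continuous functions on $\oG$, and put
$$H_\phi(v)=\sum_{\ga\in\Ga}W(\ga)\,\phi_1(\ga)\,\phi_2(\ga^{-1})\,h(\mu(\ga)-v).$$
Then $H_\phi(v+z)/H_\phi(v)\to1$ for every $z\in\fa$.
\end{prop}

\begin{proof}
Since $\log h$ is Lipschitz, the vectors $z$ with $\liminf H_\phi(v+z)/H_\phi(v)\ge1$ form a closed subsemigroup of $\fa$. It suffices to show that this is all of $\fa$, because the bound for $-z$ gives the upper bound for $z$. By Lemma \ref{cr}, we may take $z=c_{21}+c_{12}-c_{11}-c_{22}$ with $c_{ij}=\cG(\xi_i,\eta_j)$.

\smallskip\noindent{\em Step 1: separating the two halves of a cut.}
Fix a small $\e>0$. Choose Lipschitz functions $p_i,q_j\ge0$ on $\oG$, positive at $\xi_i$ and $\eta_j$ respectively, such that $\operatorname{supp}p_i\times\operatorname{supp}q_j\subset\Omega$ and $\|\cG-c_{ij}\|\le\e$ on this set. For $x\in\Ga\ba\Ga_0$, put
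$$p_{i,x}=\frac{\nu_x(p_1)}{\nu_x(p_i)}\,p_i,\qquad q_{j,x}=\frac{\bar\nu_x(q_1)}{\bar\nu_x(q_j)}\,q_j .$$
The coefficients are bounded, by uniformity. Let $\sN=\sN_{p_1\otimes q_1}$. Fix $\theta_0>0$, and for $\theta\in[0,\theta_0]$ put
\begin{gather*}
\Xi_1(g)=\phi_1(g)e^{-\theta\sN(g)/T},\qquad\Xi_2(b)=\phi_2(b^{-1})e^{-\theta\sN(b)/T},\\
\Xi(\ga)=\phi_1(\ga)\phi_2(\ga^{-1})e^{-\theta\sN(\ga)/T}.
\end{gather*}
Below, the constants multiplying $\e$ depend only on $\psi$ and $r$, and all $o(\cdot)$ terms are uniform in $\theta$. Define
\begin{align*}
F_j(x,s)&=\sum_{g\in x}W(g)\,\Xi_1(g)\,q_{j,x}(g^{-1})\,h_0(\mu(g)-s),\\
B_i(x,s)&=\sum_{b^{-1}\in x}W(b)\,\Xi_2(b)\,p_{i,x}(b)\,h_0(\mu(b)-v+s).
\end{align*}
In this proof, $\int$ stands for $(TH(v))^{-1}\sum_x\int_\fa ds$. Put
$$\pi_{ij}(g,b)=e^{-\psi(c_{ij})}p_{i,x}(b)\,q_{j,x}(g^{-1}),\qquad x=\Ga g .$$

Consider a cut of $\ga\in\Ga$ with $\pi_{ij}(g,b)\ne0$. We have $\mu(g)+\mu(b)-c_{ij}=\mu(\ga)+O(\e)$. By (S2) and Lemma \ref{add}, we also have $\Xi_1(g)\Xi_2(b)=e^{O(\e)}\Xi(\ga)$, provided that $T$ is large, $|\ga|\le C_1T$, and $|g|,|b|$ exceed a suitable constant. The last condition excludes a bounded number of cuts of each $\ga$. Substitute $s'=\mu(g)-s$ and use \eqref{range}. Uniformly for measurable $\varsigma$ with $|\varsigma|\le1$, we get
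\begin{multline}\label{unfold}
\int\varsigma(x,s)\,F_j(x,s)\,B_i(x,s-c_{ij})\\
=\frac1T\,\E\Big[\Xi(\ga)\sum_{gb=\ga}e^{O(\e)}\,\varsigma(\Ga g,\mu(g)-s')\,\pi_{ij}(g,b)\Big]+o(1).
\end{multline}

\smallskip\noindent{\em Step 2: replacing one half.}
For $x=\Ga g$, the $\nu_x$-integral of $\pi_{ij}(g,\cdot)\,e^{\psi(\cG(\cdot,g^{-1}))}$ is $e^{O(\e)}\nu_x(p_1)q_{j,x}(g^{-1})$ for both values of $i$. Hence, for each $s'$, the functions
$$\varphi_g=\varsigma(\Ga g,\mu(g)-s')\,(\pi_{1j}-\pi_{2j})(g,\cdot)-C\e\,(\pi_{1j}+\pi_{2j})(g,\cdot)$$
form a forward admissible family. Let $\varsigma$ be the sign of $B_1(x,s-c_{1j})-B_2(x,s-c_{2j})$. Since $\Xi$ is bounded and positive, \eqref{unfold} and Corollary \ref{lln} give
\begin{multline}\label{fwd}
\int F_j(x,s)\,\big|B_1(x,s-c_{1j})-B_2(x,s-c_{2j})\big|\\
\le C\e\sum_{i}\int F_j(x,s)B_i(x,s-c_{ij})+o(1).
\end{multline}
The same argument, with backward families and the substitution $s'=\mu(b)-v+s$, gives
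\begin{multline}\label{bwd}
\int B_i(x,s)\,\big|F_1(x,s+c_{i1})-F_2(x,s+c_{i2})\big|\\
\le C\e\sum_{j}\int F_j(x,s+c_{ij})B_i(x,s)+o(1).
\end{multline}

\smallskip\noindent{\em Step 3: three replacements.}
Put
\begin{gather*}
\sF_1=F_1(x,s),\qquad\sF_2=F_2(x,s-c_{21}+c_{22}),\\
\sB_1=B_1(x,s-c_{11}),\qquad\sB_2=B_2(x,s-c_{21}),\qquad\sB_3=B_1(x,s-c_{11}-z).
\end{gather*}
We compare consecutive members of the list $\sF_1\sB_1,\ \sF_1\sB_2,\ \sF_2\sB_2,\ \sF_2\sB_3$. After translating $s$, apply \eqref{fwd} with $j=1$, then \eqref{bwd} with $i=2$, then \eqref{fwd} with $j=2$. In each case the $L^1$-distance is at most $C\e$ times the sum of the two integrals, plus $o(1)$. Since $\e$ is small, all three distances are at most $C\e\int\sF_1\sB_1+o(1)$.

For non-negative numbers we have
$$\sF_1(\sB_1-\sB_3)\le\sF_1|\sB_1-\sB_2|+|\sF_1-\sF_2|\,\sB_2+\sF_2|\sB_2-\sB_3|,$$
because $\sF_1\le|\sF_1-\sF_2|+\sF_2$ and $(\sB_2-\sB_3)^+\le\sB_2$. Therefore
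$$\int\sF_1\sB_3\ge(1-C\e)\int\sF_1\sB_1-o(1).$$

\smallskip\noindent{\em Step 4: removing the number of cuts.}
The function $\sB_3$ is $\sB_1$ with $v$ replaced by $v+z$ in the argument of $h_0$. Evaluate both integrals as in \eqref{unfold}, with $\varsigma=1$. This gives
$$\sum_{\ga\in\Ga}W(\ga)\Xi(\ga)\frac{\sN(\ga)}T\Big(h(\mu(\ga)-v-z)-(1-C\e)h(\mu(\ga)-v)\Big)\ge-o(H(v)).$$
Integrate over $\theta\in[0,\theta_0]$. The factor $e^{-\theta\sN/T}\sN/T$ becomes $1-e^{-\theta_0\sN/T}$. This is at most $1$, and by Lemma \ref{pattern} it is at least $1-e^{-c\theta_0}$ with $\mathbb P_v$-probability tending to $1$. Since $H_\phi\asymp H$,
$$\liminf\frac{H_\phi(v+z)}{H_\phi(v)}\ge(1-C\e)(1-e^{-c\theta_0}).$$
Let $\theta_0\to\infty$, and then $\e\to0$.
\end{proof}

Define a measure on $\oG^2\times\fa$ by
$$\omega_v=\sum_{\ga\in\Ga}\delta_{(\ga,\,\ga^{-1},\,\mu(\ga)-v)}.$$
Any vague limit of multiples of $\omega_v$, as $\|v\|\to\infty$, is carried by $\La_\Ga^2\times\fa$. The next lemma does not use the standing assumptions.

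\begin{lem}\label{inv}
Suppose that such a limit has the form $\vartheta\otimes e^{\psi(s)}ds$. If $f,f'\in\Ga_0$ satisfy $f\Ga f'^{-1}=\Ga$, then
$$e^{\psi(\sigma(f,\xi)+\oi\,\sigma(f',\eta))}\,d\vartheta(f\xi,f'\eta)=d\vartheta(\xi,\eta).$$
\end{lem}

\begin{proof}
The map $\ga\mapsto f\ga f'^{-1}$ permutes $\Ga$, and it changes $\mu(\ga)$ by $\sigma(f,\ga f'^{-1})+\oi\,\sigma(f',\ga^{-1})$. By Lemma \ref{gp}, the limit is invariant under $(\xi,\eta,s)\mapsto(f\xi,f'\eta,s+\sigma(f,\xi)+\oi\,\sigma(f',\eta))$.
\end{proof}

\begin{thm}\label{orbit}
Every sequence $v\to_u\infty$ has a subsequence along which
$$Z(v)^{-1}\omega_v\to\kappa_\psi\,\vartheta\otimes e^{\psi(s)}ds$$
vaguely, where $\vartheta$ is a probability measure with support $\La_\Ga^2$. Moreover $u\in\inte\cL_\Ga$, and Theorem \ref{main}(1) holds.
\end{thm}

\begin{proof}
Let $\tau_v=H(v)^{-1}e^{-\psi(v+s)}\omega_v$. Then $\int h\,d\tau_v=1$, and $\int h(s-z)\,d\tau_v\to1$ for each $z$ by Proposition \ref{swap}. If $|s_i|\ge R$, moving $s_i$ by $R$ toward $0$ multiplies $h(s)$ by at least $e^R/(1+R)$. Hence
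\begin{equation}\label{tight}
\limsup\int_{\max|s_i|\ge R}h\,d\tau_v\le2r(1+R)e^{-R}.
\end{equation}

Let $\tau$ be a vague limit of $\tau_v$. By \eqref{tight}, $\int h\,d\tau=1$, and $\int\phi_1(\xi)\phi_2(\eta)h(s-z)\,d\tau$ is independent of $z$. Since $\prod_i(1-\partial_i^2)^2h=4^r\delta_0$, the projection of $(\phi_1\otimes\phi_2)\tau$ to $\fa$ is a multiple of Lebesgue measure. The functions $\phi_1\otimes\phi_2$ span a dense subspace of $C(\oG^2)$. So, for some probability measure $\vartheta$,
\begin{equation}\label{tau}
\tau=\vartheta\otimes ds\big/{\textstyle\int h}.
\end{equation}

It follows that $Z(v)\sim(\kappa_\psi\int h)^{-1}e^{\psi(v)}H(v)$. This gives the stated convergence and, by Lemma \ref{lower} and Proposition \ref{swap}, Theorem \ref{main}(1). The support of $\vartheta$ is $\Ga\times\Ga$-invariant by Lemma \ref{inv}, so it equals $\La_\Ga^2$.

In particular, for each $z$ we have $Z(tu+z)>0$ for all large $t$. By Benoist's theorem, $tu+z$ is then within a fixed distance of $\cL_\Ga$. If $u\notin\inte\cL_\Ga$, some non-zero linear form $\ell$ has $\ell\ge0$ on $\cL_\Ga$ and $\ell(u)\le0$. Taking $\ell(z)$ sufficiently negative gives a contradiction.
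\end{proof}

\section{Haar mixing}\label{s6}

Normalize Haar measure so that $dg=dm\,dw\,dn\,dn^+$ for $g=me^wnn^+\in MANN^+$, with $dm$ a probability measure. Write $f_i([g])=\sum_{\ga\in\Ga}\tilde f_i(\ga g)$ with $\tilde f_i\in C_c(G)^M$, chosen non-negative if $f_i$ is. For $k\in K$, put
$$\hat f_1(k^-,w)=\int_{N^+}\tilde f_1(ke^wn^+)\,dn^+,\qquad\hat f_2(k^+,w)=\int_N\tilde f_2(ke^wn)\,dn .$$
Every function in $C_c(\F\times\fa)$ arises in each of these ways. The Burger--Roblin measures \cite[Section 4]{ELO} are given by
\begin{equation}\label{BR}
m^{\rm BR}_{\bar\nu}(f_1)=\int\hat f_1\,e^{-\psi(w)}d\bar\nu\,dw,\qquad m^{{\rm BR}_*}_\nu(f_2)=\int\hat f_2\,e^{\psi(w)}d\nu\,dw .
\end{equation}
Put $\Phi(\xi,\eta,s)=\int_\fa\hat f_2(\xi,w)\hat f_1(\eta,w-s)\,dw$. Then
\begin{equation}\label{product}
\int\Phi\,e^{\psi(s)}\,d\nu(\xi)\,d\bar\nu(\eta)\,ds=m^{\rm BR}_{\bar\nu}(f_1)\,m^{{\rm BR}_*}_\nu(f_2).
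\end{equation}
Unfolding gives $e^{2\rho(v)}\langle e^vf_1,f_2\rangle=\sum_{\ga\in\Ga}I_v(\ga)$, where
$$I_v(\ga)=e^{2\rho(v)}\int_G\tilde f_1(\ga^{-1}ge^v)\tilde f_2(g)\,dg .$$

\begin{lem}\label{haar}
We have $I_v(\ga)=0$ unless $\|\mu(\ga)-v\|\le C$. If $u\in\inte\fa^+$ and $v\to_u\infty$, then $I_v(k_1e^{v+s}k_2^{-1})\to\Phi(k_1^+,k_2^-,s)$, uniformly for $k_1,k_2\in K$ and bounded $s$. Consequently, if $c_v\omega_v\to\omega$ along such a sequence, with $c_v>0$, then
$$c_v\,e^{2\rho(v)}\langle e^vf_1,f_2\rangle\to\omega(\Phi).$$
\end{lem}

\begin{proof}
If $I_v(\ga)\ne0$, then $\ga\in(\operatorname{supp}\tilde f_2)e^v(\operatorname{supp}\tilde f_1)^{-1}$. This gives the first assertion. For $\ga=k_1e^{v+s}k_2^{-1}$, substitute $g=k_1g'$ with $g'=me^wn(e^vn^+e^{-v})$. Then
$$I_v(\ga)=\int\tilde f_1\big(k_2me^{w-s}(e^{-v}ne^v)n^+\big)\,\tilde f_2\big(k_1me^wn(e^vn^+e^{-v})\big)\,dm\,dw\,dn\,dn^+ .$$

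On the support of the integrand, $g'$ and $g''=e^{-v}g'e^v$ are bounded. Suppose that they converge along a sequence. For generic $\xi\in\F$, both $e^v\xi$ and $g'e^v\xi=e^vg''\xi$ tend to $e^+$. Hence $\lim g'\in P$. So for large $v$, the element $g'$ stays in a compact subset of the open set $PN^+$. Thus $w$ and $n$ are bounded, and the bound on $g''$ then bounds $n^+$.

The two conjugated factors therefore tend to $e$ uniformly, which proves the second assertion. The third follows by summing over $\ga$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{unif}, Theorem \ref{orbit} applies. It gives $u\in\inte\cL_\Ga$ and (1). Along any subsequence as in that theorem, Lemma \ref{haar} gives
$$\frac{e^{2\rho(v+z)}}{Z(v)}\langle e^{v+z}f_1,f_2\rangle\to\kappa_\psi\,e^{\psi(z)}\int\Phi\,e^{\psi(s)}d\vartheta\,ds,$$
because $\omega_{v+z}$ is a translate of $\omega_v$. Under the hypothesis of (2) the integral is positive, since $\vartheta$ has support $\La_\Ga^2$. This proves (2).

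By Lemma \ref{inv}, for every Borel set $E$ the measure $\vartheta(\,\cdot\times E)$ is $(\Ga,\psi)$-conformal, and $\vartheta(E\times\cdot\,)$ is $(\Ga,\psi\circ\oi)$-conformal. If conformal probability measures are unique, then $\vartheta=\nu\otimes\bar\nu$, and \eqref{product} gives \eqref{mix}.

It remains to deduce uniqueness from divergence. If $\psi$ vanished at a unit vector of $\cL_\Ga$, it would be tangent to $\psi_\Ga$ there. That vector would then be interior, although $\psi_\Ga>0$ on $\inte\cL_\Ga$. So $\psi>0$ on $\cL_\Ga-\{0\}$, and by \eqref{shadow} the divergent series $\sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))}$ has critical exponent $1$. For a non-elementary transverse group, divergence at a finite critical exponent implies uniqueness of both conformal measures \cite[Theorem 1.4]{CZZ1}. This applies to $\Ga$, since subgroups of $\Ga_0$ are transverse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rec}]
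By Quint's formula, divergence implies that $\psi$ is tangent to $\psi_\Ga$, and hence to $\psi_{\Ga_0}$, at some unit vector $u'$. By Theorem \ref{main}, $u'\in\inte\cL_\Ga$. Strict concavity of $\psi_{\Ga_0}$ \cite{PS} gives $u'=u$, so \eqref{mix} holds.

Let $\nu$ be the Patterson--Sullivan measure of $\Ga_0$. If $\La_\Ga\ne\La$, take a non-empty open $V\subset\La$ whose closure avoids $\La_\Ga$. The sets $\ga V$ have bounded overlap, and $\nu(\ga V)\ge cW(\ga)$ by \eqref{blow}. This contradicts divergence. Thus $\La_\Ga=\La$, and uniqueness identifies the conformal measures with those of $\Ga_0$.
\end{proof}

The following converse holds for every Zariski dense $\Ga<\Ga_0$; compare \cite[Corollary 1.2]{ELO2}.

\begin{prop}\label{converse}
Suppose that $\Ga$ is locally mixing in the direction $u$. Then there are a form $\psi$ tangent to $\psi_\Ga$ at $u$, and $(\Ga,\psi)$- and $(\Ga,\psi\circ\oi)$-conformal probability measures $\nu,\bar\nu$, such that, as $t\to\infty$,
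$$Z(tu)^{-1}\omega_{tu}\to\kappa_\psi\,\nu\otimes\bar\nu\otimes e^{\psi(s)}ds,\qquad\frac{Z((t+1)u)}{Z(tu)}\to e^{\psi(u)}.$$
\end{prop}

\begin{proof}
Only finitely many $\ga$ have $\mu(\ga)$ within a given distance of the walls of $\fa^+$. Since the limit in \eqref{lm} is not identically zero, the first assertion of Lemma \ref{haar} shows that $u\in\inte\fa^+$.

Put $c_t=\Psi(t)e^{-2\rho(tu)}$. We can choose $\tilde f_i\ge0$ with $\Phi\ge1$ on any given compact set, so the measures $c_t\omega_{tu}$ are locally bounded as $t\to\infty$. Any limit $\omega$ satisfies $\omega(\Phi)=m_1(f_1)m_2(f_2)$. Hence $m_i(f_i)=\hat m_i(\hat f_i)$ for non-zero Radon measures $\hat m_i$ on $\F\times\fa$.

Translating $\hat f_1$ and $\hat f_2$ by the same vector does not change $\Phi$. So translations multiply $\hat m_1$ and $\hat m_2$ by reciprocal scalars. After rescaling $\Psi$ and the $m_i$, we therefore have
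$$\hat m_1=\bar\nu\otimes e^{-\psi(w)}dw,\qquad\hat m_2=\nu\otimes e^{\psi(w)}dw$$
for some $\psi\in\fa^*$ and probability measures $\nu,\bar\nu$. The functions $\Phi$ determine Radon measures, so \eqref{product} gives $c_t\omega_{tu}\to\nu\otimes\bar\nu\otimes e^{\psi(s)}ds$. Both stated limits follow, and Lemma \ref{inv} gives conformality.

By \eqref{shadow} and Quint's formula, $\psi\ge\psi_\Ga$. The second limit gives $\log Z(ku)=k\psi(u)+o(k)$ for integers $k\to\infty$, so $\psi_\Ga(u)\ge\psi(u)$.
\end{proof}

\section{Normal subgroups}\label{s7}

In this section $\Ga$ is normal in $\Ga_0$, and $Q=\Ga\ba\Ga_0$.

\begin{prop}\label{twisted}
Let $\psi$ be tangent to $\psi_\Ga$ at a unit vector $u$. Suppose that probability measures $\nu,\bar\nu$ on $\La$ satisfy \eqref{twist} with $\Delta=\Ga_0$ and $\chi|_\Ga=0$. Then $Q$ is amenable, and every limit $\vartheta$ in Theorem \ref{orbit} equals $\nu\otimes\bar\nu$.
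\end{prop}

\begin{proof}
The measures have full support, and $\nu_x=\nu$ and $\bar\nu_x=\bar\nu$ for all $x$. So Sections \ref{s4} and \ref{s5} apply to them. Call $\varphi\in C_c(\Omega)$ \emph{elementary} if $\varphi=e^{-\psi\circ\cG}(p\otimes q)$, where $p,q\ge0$ are continuous functions on $\oG$ with disjoint supports and $\nu(p)=\bar\nu(q)=1$. By \eqref{equiv} and \eqref{twist}, if $\varphi$ is elementary then so is $\varphi\circ f$, for the diagonal action of $f\in\Ga_0$.

We claim that for elementary $\varphi,\varphi'$, uniformly in $\varsigma:Q\to\{\pm1\}$,
\begin{equation}\label{elem}
\E\Big|\sum_{gb=\ga}\varsigma(\Ga g)\,(\varphi-\varphi')(b,g^{-1})\Big|=o(T).
\end{equation}
Suppose first that $q=q'$. Choose Lipschitz functions $\varphi^\pm$, supported in a compact subset of $\Omega$ independent of $\e$, with $0\le\pm(\varphi-\varphi')-\varphi^\pm\le\e$. Since $\nu(p)=\nu(p')$, the family $\varphi^{\varsigma(\Ga g)}(\cdot,g^{-1})$ is forward admissible. The sum in \eqref{elem} is at most $S(\ga)+C\e(1+|\ga|)$. Apply Corollary \ref{lln} for $\varsigma$ and for $-\varsigma$, and let $\e\to0$.

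The case $p=p'$ is the same with backward families. In general, change one factor at a time to shrink the supports of $p,q,p',q'$ until they are pairwise disjoint. This is possible because $\La$ is perfect. Then pass from $(p,q)$ to $(p',q)$ to $(p',q')$. This proves \eqref{elem}.

\smallskip\noindent{\em Amenability.}
For elementary $\varphi$ and $x\in Q$, put
$$J_\varphi(x)=\frac1T\,\E\sum_{gb=\ga,\ g\in x}\varphi(b,g^{-1}).$$
Lemma \ref{pattern} gives $\liminf\|J_\varphi\|_{\ell^1}>0$, and \eqref{elem} gives $\|J_\varphi-J_{\varphi\circ f}\|_{\ell^1}\to0$ for each $f\in\Ga_0$. The substitution $(g,b)\mapsto(gf^{-1},fb)$ shows that $J_{\varphi\circ f}(x)=J_\varphi(xf^{-1})$. Thus $Q$ satisfies Reiter's condition and is amenable.

\smallskip\noindent{\em The limit.}
Pass to a subsequence along which $\tau_v\to\tau$ as in \eqref{tau}. Let $\varphi,\varphi'$ be elementary, given by $(p,q)$ and $(p',q')$. Take $c$ from Lemma \ref{pattern} for $\varphi$, and consider
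\begin{multline*}
\Sigma=\frac1{H(v)}\sum_{gb\in\Ga}W(g)W(b)\,\frac{p(b)\,q(g^{-1})\,p'(g)\,q'(b^{-1})}{\max\{\sN_\varphi(g)+\sN_\varphi(b),\,cT\}}\\
\times h\big(\mu(g)+\mu(b)-\cG(b,g^{-1})-\cG(g,b^{-1})-v\big).
\end{multline*}

Group the terms by $\ga=gb$. We have $W(g)W(b)p(b)q(g^{-1})=W(\ga)\varphi(b,g^{-1})$. When this is non-zero and $|g|,|b|$ are large, $(g,b^{-1})$ is close to $(\ga,\ga^{-1})$ by (S2). Using Lemma \ref{add} and \eqref{range}, we find that $\Sigma$ differs by $o(1)$ from
$$\frac1{H(v)}\sum_{\ga\in\Ga}W(\ga)\,p'(\ga)q'(\ga^{-1})\,h\big(\mu(\ga)-\cG(\ga,\ga^{-1})-v\big)\frac{\sN_\varphi(\ga)}{\max\{\sN_\varphi(\ga),cT\}} .$$
The last fraction tends to $1$ in $L^1(\mathbb P_v)$. By \eqref{tight} and \eqref{tau}, $\Sigma\to\vartheta(p'\otimes q')$.

Since $\Ga$ is normal, $gb\in\Ga$ if and only if $bg\in\Ga$. Grouping by $\ga=bg$ gives the same expression, with $(p,q)$ in place of $(p',q')$ and with $\sN_{\varphi'}$ in the numerator. By \eqref{elem}, the fraction again tends to $1$. Hence $\vartheta(p\otimes q)=\vartheta(p'\otimes q')$.

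It follows that $\vartheta=c'\,\nu\otimes\bar\nu$ on $\La^{(2)}$ for some $c'\ge0$. By Lemma \ref{inv}, the support of $\vartheta-c'\,\nu\otimes\bar\nu$ is a $\Ga\times\{e\}$-invariant subset of the diagonal, so it is empty. Comparing total masses gives $c'=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Suppose that $Q$ is amenable and $u\in\inte\cL_\Ga$, and let $\psi$ be tangent at $u$. Since $\Ga$ is confined, Lemma \ref{unif} provides a uniform conformal measure. Apply Lemma \ref{mean} to it, with $\Delta=\Ga_0$, and use \eqref{principle}. We obtain a character $\chi$ with
$$\sum_{f\in\Ga_0,\,|f|=k}e^{\chi(f)}W(f)\le C\quad\text{for all }k.$$
The character vanishes on $\Ga$, which acts trivially on $Q$. Hence the series in Lemma \ref{pat} converges for $t>0$. It diverges for $t<0$, because its subseries over $\Ga$ does. That lemma now supplies measures to which Proposition \ref{twisted} applies. Theorem \ref{orbit}, Lemma \ref{haar} and \eqref{product} then give \eqref{mix}.

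Conversely, suppose that $\Ga$ is locally mixing in the direction $u$, and take $\psi,\nu,\bar\nu$ from Proposition \ref{converse}. By Theorem \ref{main}, $u\in\inte\cL_\Ga$. Lemma \ref{inv} with $f=f'$ gives $\nu^f\otimes\bar\nu^f=\nu\otimes\bar\nu$ for all $f\in\Ga_0$. So \eqref{twist} holds with $\chi(f)=\log|\nu^f|$, and $\chi$ is a character trivial on $\Ga$. By Proposition \ref{twisted}, $Q$ is amenable.
\end{proof}

\section{A divergent group which is not locally mixing}\label{s8}

\begin{proof}[Proof of Theorem \ref{ex}]
Let $\Ga_0<\operatorname{PSL}_2(\mathbb R)$ be a Schottky group on three generators $\mathsf a,\mathsf b,\mathsf c$, and identify $\mu(g)$ with hyperbolic displacement. Choose $D$ such that $\mu(g)\le D|g|$, and such that $|\mu(gg')-\mu(g)-\mu(g')|\le D$ for reduced products. Write $P_\Delta(s)=\sum_{g\in\Delta}e^{-s\mu(g)}$, and let $\delta(\Delta)$ be its critical exponent.

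We construct finitely generated groups $\Delta_0\subset\Delta_1\subset\cdots$ and numbers $s_0>s_1>\cdots$ with $\delta(\Delta_k)<s_k$. Start with $\Delta_0=\{e\}$, $\delta(\Delta_0)=0$ and $s_0=1/(20D)$.

Given $\Delta_{k-1}$ and $s_{k-1}$, fix $\delta(\Delta_{k-1})<s'<s''<s_{k-1}$. Let $L=L_k$ be large and put $d=\lceil s'L/\log2\rceil$, so that $Dd\le L/10$. For each of the $2^d$ positive words $w$ of length $d$ in $\mathsf a,\mathsf b$, put
$$g_w=\mathsf c^kw\,\mathsf a^{m(w)}w^*\mathsf c^{-k}.$$
Here $w^*$ is $w$ reversed, and $m(w)\ge0$ is chosen so that $|\mu(g_w)-L|\le5D$. Let $\Delta_k$ be generated by $\Delta_{k-1}$ and the $g_w$.

Write an element of $\Delta_k$ as $\ga=\ga_0g_{w_1}^{\pm1}\ga_1\cdots g_{w_j}^{\pm1}\ga_j$, with $\ga_i\in\Delta_{k-1}$ and no adjacent inverse pair. Let $w\wedge w'$ be the length of the common prefix of $w$ and $w'$. Inductively, a non-trivial element of $\Delta_{k-1}$ begins with exactly $l$ letters $\mathsf c$ and ends with exactly $l'$ letters $\mathsf c^{-1}$, for some $1\le l,l'<k$. So only powers of $\mathsf c$ cancel next to a non-trivial $\ga_i$. If $\ga_i=e$, at most $k+w_i\wedge w_{i+1}$ letters cancel from each side. Hence
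\begin{equation}\label{length}
\mu(\ga)\ge\sum_{i=0}^j\mu(\ga_i)+j(L-C_k)-2D\sum_{i=1}^{j-1}w_i\wedge w_{i+1},
\end{equation}
with $C_k$ independent of $L$.

Since $e^{2Ds''}<e^{1/10}<2$, we have $\sum_{w'}e^{2Ds''(w\wedge w')}\le C2^d$. Therefore
$$P_{\Delta_k}(s'')\le\sum_{j\ge0}P_{\Delta_{k-1}}(s'')^{j+1}\big(C2^de^{-s''(L-C_k)}\big)^j,$$
which is finite for large $L$. Thus $\delta(\Delta_k)<s_{k-1}$. The group $\Delta_k$ is convex cocompact, so its Poincar\'e series diverges at $\delta(\Delta_k)$ \cite{Su}. Choose $s_k\in(\delta(\Delta_k),s_{k-1})$ with $P_{\Delta_k}(s_k)\ge k$.

Let $\Ga=\bigcup_k\Delta_k$. The critical exponent of an increasing union is the limit of the critical exponents \cite{Su}. So $\delta(\Ga)\le s_k$ and $P_\Ga(\delta(\Ga))\ge k$ for all $k$. Hence $\Ga$ is of divergence type.

By \eqref{length}, every element of $\Delta_k-\Delta_{k-1}$ has displacement at least $L_k-C_k$, and we may take these numbers increasing to infinity. Then $Z(L_k-C_k-2)$ counts only elements of $\Delta_{k-1}$, so it is $o(2^d)$ as $L_k\to\infty$. On the other hand, $2^d$ elements of $\Ga$ have displacement within $5D$ of $L_k$. If each $L_k$ is chosen large enough, there are therefore $t_k\to\infty$ with $Z(t_k+1)>kZ(t_k)$. By Proposition \ref{converse}, $\Ga$ is not locally mixing.
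\end{proof}

\end{document}
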